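\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Cm}{\operatorname{C}}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title{The Weyl principle for WDC sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu, Pokorn\'y, and Rataj asked whether the curvature measures of a WDC set, that is, of a weakly regular sublevel set of a difference of convex functions, depend only on its inner metric. We prove that they do, in every dimension and codimension and with no regularity assumption on the isometry. The main step is a regularity theory for the inner metric. We show that connected WDC sets are quasiconvex, that their shortest paths have bounded total curvature, and that the components of an isometry between them are locally differences of convex functions.
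\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and principal results}

Weyl \cite{Weyl} discovered that the coefficients in the formula for the volume of a tube around a submanifold of $\RR^n$ depend only on the Riemannian metric of the submanifold. Federer \cite{Federer} localized these coefficients and extended them to sets $A$ with positive reach. The resulting signed measures $\Cm_0(A,\cdot),\dots,\Cm_n(A,\cdot)$ are the curvature measures of $A$. They are defined through the normals of $A$, and thus through the embedding. The statement that they nevertheless depend only on the inner metric of $A$ is known as the \emph{Weyl principle}.

On convex bodies these measures have an axiomatic description. Sharpening a theorem of Schneider \cite{Schneider}, Schuhmacher and Wannerer \cite{SW} recently proved that locality, continuity, and invariance under rigid motions characterize their linear combinations. They also consider in what sense a measure-valued functional deserves the name of curvature, and they propose an answer in terms of the second fundamental form of smooth bodies. The Weyl principle gives an answer in the sense of Gauss, which is meaningful for singular sets as well.

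We study this principle for a class of singular sets introduced by Pokorn\'y and Rataj \cite{PR}. A function is called DC if it is a difference of convex functions, and $\partial g$ denotes the Clarke differential of $g$.

\begin{definition}\label{def:wdc}
A compact set $A\subset\RR^n$ is \emph{WDC} if it has an \emph{aura}. This is a DC function $g\geq0$ with $g^{-1}(0)=A$ for which there are an open set $\Omega\supset A$ and $\eps>0$ such that $|\xi|\geq\eps$ whenever $x\in\Omega\setminus A$ and $\xi\in\partial g(x)$.
\end{definition}

Compact sets with positive reach, their finite unions in general position, and boundaries of convex bodies are WDC. So are graphs of arbitrary DC maps over closed balls. WDC sets carry curvature measures \cite{PR} and satisfy the kinematic formulas \cite{FPR}.

Among the open questions that conclude \cite{FPR}, Fu, Pokorn\'y, and Rataj ask whether the Weyl principle holds for WDC sets. They point out a more basic obstacle: they did not know whether a connected WDC set is a length space. We answer both questions in the affirmative.

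Let $d_A(a,b)$ denote the infimum of the lengths of paths in $A$ from $a$ to $b$. By an \emph{isometry} we mean a homeomorphism that preserves the length of every path. We normalize $\Cm_k$ so that its total mass is the $k$th intrinsic volume, and we put $\Cm_k(A,\cdot)=0$ for $k>n$.

\begin{theorem}\label{thm:weyl}
Let $A\subset\RR^n$ and $A'\subset\RR^m$ be WDC sets, and let $f\colon U\to U'$ be an isometry between relatively open subsets of $A$ and $A'$. Then
$$\Cm_k(A',f(E))=\Cm_k(A,E)$$
for every $k$ and every Borel set $E\subset U$.
\end{theorem}

Being local, the theorem also applies to sets that are only locally WDC, for instance to all DC submanifolds.

Versions of the Weyl principle are known for piecewise flat spaces \cite{CMS}, for subanalytic sets \cite{Fu94}, and for sets definable in an o-minimal structure \cite{BK}. For recent developments in the smooth category see \cite{FW,BFS}. The sets in these works are built from smooth strata, which are not available here. Moreover, an isometry of WDC sets need not extend to a $C^1$ map. An example is the isometry $(x,y)\mapsto(x,\operatorname{sgn}(x)y)$ of $\{|x|\leq1,\ |y|\leq x^2\}$. Most of our work goes into the following regularity theorem.

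\begin{theorem}\label{thm:dc}
Every isometry between relatively open subsets of WDC sets is locally the restriction of a DC map.
\end{theorem}

Thus the inner metric of a WDC set determines its DC structure. Results of this type are known under a one-sided curvature bound, where distance functions serve as DC coordinates; see Perelman \cite{Perelman}, Lytchak and Nagano \cite{LN}, and, for convex hypersurfaces, Rataj and Zaj\'i\v cek \cite{RZ}. A WDC set has no such bound in general, and we make no use of distance coordinates.

Theorem~\ref{thm:dc} will follow from an estimate for shortest paths. Unless stated otherwise, these are parametrized on $[0,1]$ with constant speed. For a function $\psi$ with one-sided directional derivatives $\psi'(a;v)$, put
$$D_\psi(a,b)=\psi(b)-\psi(a)-\psi'(a;b-a).$$

\begin{theorem}\label{thm:paths}
Let $A\subset\RR^n$ be a WDC set. Any two points in the same component of $A$ are joined by a shortest path. There is a Lipschitz convex function $\psi$ on $\RR^n$ such that every shortest path $\gamma$ in $A$, with endpoints $a=\gamma(0)$ and $b=\gamma(1)$, satisfies
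\begin{align}
|\gamma(t)-(1-t)a-tb|&\leq t\,D_\psi(a,b),\qquad 0\leq t\leq1,\label{eq:main1}\\
d_A(a,b)&\leq|a-b|+D_\psi(a,b).\label{eq:main2}
\end{align}
\end{theorem}

For sets with positive reach one can take a multiple of $|x|^2$ near $A$. The theorem then reflects the $C^{1,1}$ regularity of shortest paths due to Lytchak \cite{Lytchak} and Federer's description of reach by tangent cones \cite[Theorem 4.18]{Federer}.

The general case presents a new difficulty. The bending of a path in $A$ is governed by the convexity along the path of a function $\chi$ associated with the aura. But bending in turn changes $\chi$ along the path, at a rate given by the Lipschitz constant of $\chi$. The estimate closes only if this constant is small. Localization does not make it small, since $\chi$ may have corners. Our key tool is Lemma~\ref{lemma:flat}, which shows that the decrease of a sequence of convex functions is dominated by that of a sequence with arbitrarily small Lipschitz constant.

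Once Theorem~\ref{thm:dc} is known, the graph of $f$ is locally a WDC set in $\RR^n\times\RR^m$. We prove Theorem~\ref{thm:weyl} by showing that its curvature measures stay constant as the scalar product is moved from the first factor to the second.

\subsection{Applications}

We record two consequences of these results.

\subsubsection{Total curvature of shortest paths}
Shortest paths on a convex surface have finite total curvature by a classical lemma of Liberman; see \cite{LP} for a universal bound in $\RR^3$. Neither convexity nor a manifold structure is needed for finiteness.

\begin{corollary}\label{cor:tc}
The shortest paths in a WDC set $A$ have total curvature bounded by a constant depending only on $A$.
\end{corollary}

\subsubsection{Intrinsic curvature measures of convex bodies}
Let $\Curv(\RR^n)$ be the space of continuous, local, translation invariant measure-valued functionals on convex bodies studied in \cite{SW}. Call $\Phi\in\Curv(\RR^n)$ \emph{intrinsic} if it extends to a measure-valued functional on the WDC sets in $\RR^n$ that is preserved by all isometries between such sets.

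\begin{corollary}\label{cor:char}
The intrinsic elements of $\Curv(\RR^n)$ are precisely the linear combinations of $\Cm_0,\dots,\Cm_n$.
\end{corollary}

\section{Preliminaries}

\subsection{DC functions}

We write $B(x,r)$ for the closed ball. By a DC function on $\RR^n$ we mean a difference of two \emph{Lipschitz} convex functions. This is no restriction, since only the behavior near compact sets matters \cite{Hartman}. Sums, maxima, and absolute values of DC functions are DC. A map is DC if its components are.

A Lipschitz convex function $\chi$ \emph{controls} $h$ if $\chi\pm h$ are convex. In this case $|D_h|\leq D_\chi$. We will also use that
\begin{equation}\label{eq:D}
0\leq D_\chi(a,a+t(b-a))\leq tD_\chi(a,b)\quad(0\leq t\leq1),\qquad D_\chi(a,b)=o(|b-a|)\ \text{ as }b\to a.
\end{equation}
If $\chi$ is $\eps$-Lipschitz up to a linear function, then $D_\chi(a,\cdot)$ is $2\eps$-Lipschitz.

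The following device goes back to Vesel\'y and Zaj\'i\v cek \cite{VZ}.

\begin{lemma}\label{lemma:pieces}
Let $\chi$ be a Lipschitz convex function and let $\eps>0$. There are finitely many convex functions $\chi_i$ and vectors $p_i$ such that $\chi=\max_i\chi_i$ and each $\chi_i-\langle p_i,\cdot\rangle$ is $\eps$-Lipschitz.
\end{lemma}
\begin{proof}
Choose a finite $\eps$-net $\{p_i\}$ in the set of subgradients of $\chi$. Let $\chi_i$ be the supremum of the supporting affine functions of $\chi$ with slope in $B(p_i,\eps)$.
\end{proof}

\subsection{Auras}

The first part of the next lemma is the usual deformation argument.

\begin{lemma}\label{lemma:aura}
Every WDC set $A$ has an aura $g$ with the following properties.
\begin{enumerate}
\item There is a continuous map $\Pi$ from a neighborhood of $A$ to $A$ with $|\Pi(x)-x|\leq g(x)$.
\item $\dist(x,A)\leq g(x)$ for all $x\in\RR^n$.
\end{enumerate}
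\end{lemma}
\begin{proof}
Start with any aura $g$. The sets $\partial g(x)$ are compact, convex, and upper semicontinuous in $x$. A partition of unity therefore yields a smooth vector field of length at most $1$ on $\Omega\setminus A$ along which $g$ decreases at rate at least $\eps/2$. The trajectory of a point $x$ near $A$ has length at most $2g(x)/\eps$ and converges to a point $\Pi(x)\in A$. The same bound, applied to the tails of the trajectories, shows that $\Pi$ is continuous. Finally, replace $g$ by $\max(\Lambda g,2|x|-R)$, where first $R$ and then $\Lambda$ is chosen large.
\end{proof}

If $\chi$ controls $g$ and $a,b\in A$, then the convexity of $\chi+g$ gives, for $x=(1-t)a+tb$ and $0\leq t\leq1$,
\begin{equation}\label{eq:jensen}
g(x)\leq(1-t)\chi(a)+t\chi(b)-\chi(x)\leq tD_\chi(a,b).
\end{equation}

\subsection{Normal cycles and curvature measures}\label{sec:nc}

We use coordinates $(x,\xi)$ on $\RR^n\times\RR^n$ and put $\alpha=\langle\xi,dx\rangle$. The following facts are due to Fu \cite{Fu89,Fu94} and to Pokorn\'y and Rataj \cite{PR}; see also \cite[Section 2]{FPR}.

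\begin{theorem}\label{thm:cycles}
\begin{enumerate}
\item For every DC function $g$ there is a unique locally integral $n$-cycle $\DD(g)$ in $\RR^n\times\RR^n$ that annihilates $d\alpha$, has finite mass over bounded sets, and satisfies
$$\int_{\DD(g)}\phi\,dx_1\wedge\dots\wedge dx_n=\int\phi(x,\nabla g(x))\,dx$$
for all test functions $\phi$. It is supported in the graph of $\partial g$. Its mass over a given bounded set is bounded in terms of the Lipschitz constants of two convex functions with difference $g$.
\item Let $g$, $\Omega$, $\eps$ be as in Definition~\ref{def:wdc}. On $\Omega\times\{|\xi|<\eps\}$, the current $\DD(g)$ coincides with the conic normal cycle $\vec N(A)$, the sum of $A\times\{0\}$ and the cone over the normal cycle of $A$. This is a locally integral cycle supported in $A\times\RR^n$. It is invariant under dilations of $\xi$, and $\alpha$ and $d\alpha$ vanish on almost all of its tangent planes. Over an open set $O\subset\RR^n$, it depends only on $A\cap O$.
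\end{enumerate}
\end{theorem}

The normal cycle is usually defined by radially projecting the boundary of the part of $\DD(g)$ that lies over $A$. To pass to the formulation in (b), note that $\alpha=dg$ on the tangent planes of $\DD(g)$. Over $A$ these Lagrangian planes therefore contain the radial direction, and on $\Omega\times\{|\xi|<\eps\}$ all of $\DD(g)$ lies over $A$.

If $g_j=\phi_j-\psi_j$, where the convex functions $\phi_j,\psi_j$ are uniformly Lipschitz and converge, then $\nabla g_j$ converges almost everywhere. By the Federer--Fleming compactness theorem and the uniqueness in (a), $\DD(g_j)$ converges weakly to $\DD(\lim g_j)$.

The curvature measures are determined by the local Steiner formula. For $\varphi\in C_c(\RR^n)$, $t\in\RR$, and a rapidly decreasing continuous function $\vartheta$, it reads
\begin{equation}\label{eq:steiner}
\int_{\vec N(A)}\varphi(x)\,\vartheta(|\xi|)\bigwedge_{i=1}^n(d\xi_i+t\,dx_i)=\sum_{k=0}^nt^k\Big(\int_{\RR^{n-k}}\vartheta(|\xi|)\,d\xi\Big)\int\varphi\,d\Cm_k(A,\cdot).
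\end{equation}
The measure $\Cm_k$ is local, invariant under Euclidean motions and reflections, homogeneous of degree $k$, and unchanged if $A$ is regarded as a subset of $\RR^n\times\RR^m$. If $T$ is linear with $\det T>0$, then $(x,\xi)\mapsto(Tx,T^{-\top}\xi)$ takes $\vec N(A)$ to $\vec N(TA)$.

\section{Nearly straight paths}\label{sec:straight}

In this section we construct paths in a WDC set that stay close to a given chord in the Lipschitz norm. They will serve as competitors for shortest paths.

Here and in Section~\ref{sec:shortest}, we fix a WDC set $A\subset\RR^n$, an aura $g$ as in Lemma~\ref{lemma:aura}, a function $\chi$ controlling $g$, and a number $L\geq1+\max(\Lip g,\Lip\chi)$. The letter $C$ denotes constants depending only on these data. Applying $\Pi$ to segments, we find $r_0>0$ such that any $a,b\in A$ with $|a-b|\leq r_0$ are joined by a continuous path in $A\cap B(a,L|a-b|)$. Put
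$$\Delta(a,b)=\chi(2a-b)-\chi(a)-\chi(b)+\chi(2b-a).$$
Note that $0\leq\Delta(a,b)\leq2L|a-b|$.

\begin{proposition}\label{prop:straight}
Let $a,b\in A$ with $|a-b|\leq r_0/(8L)$. There is a Lipschitz path $c\colon[0,1]\to A$ from $a$ to $b$ such that $|c'-(b-a)|\leq C\Delta(a,b)$ almost everywhere.
\end{proposition}

Seen from a point traveling along the chord, $A$ is a slowly moving set. We first study such sets in the abstract.

\subsection{Slowly moving sets}

\begin{definition}
A \emph{moving set} is a pair $(G,X)$ of functions of $(t,y)\in\RR\times\RR^n$ with the following properties, where $Z_t=\{y\colon G(t,y)=0\}$.
\begin{enumerate}
\item $X$ and $X+G$ are convex, and $X$ and $G$ are $L$-Lipschitz in $y$.
\item $\dist(y,Z_t)\leq G(t,y)$.
\item Any $y,y'\in Z_t$ with $|y-y'|\leq2$ lie in a compact connected subset of $Z_t\cap B(y,L|y-y'|)$.
\end{enumerate}
It is \emph{$\kappa$-slow} if $G$ and $X$ are $\kappa$-Lipschitz in $t$ on $[-1,2]\times B(0,4L+4)$.
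\end{definition}

\begin{lemma}\label{lemma:gaps}
There are $\kappa>0$ and $K\geq1$ with the following property. Let $(G,X)$ be $\kappa$-slow, let $0\in Z_0$, and let $y_1\in Z_1\cap B(0,1)$. Then there are a $K$-Lipschitz path $y\colon[0,1]\to B(0,2L+2)$ from $0$ to $y_1$ and finitely many disjoint open intervals, called gaps, such that
\begin{enumerate}
\item the gaps have total length at most $1/2$, and $y(t)\in Z_t$ outside the gaps;
\item $|y(s')-y(s)|\leq s'-s$ for every gap $(s,s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $(G_j,X_j)$ and $y_1^j$ form a counterexample for $\kappa=1/j$ and $K=j$, and denote the zero sets by $Z^j_t$. We may assume $X_j(0,0)=0$. Along a subsequence, $y_1^j\to y_1^\infty$, and $G_j,X_j$ converge uniformly on $[-1,2]\times B(0,4L+4)$ to functions $G,X$ of $y$ alone. The point $y_1^j$ is within $1/j$ of $Z_0^j$. Taking a Hausdorff limit of the connected sets in the definition of a moving set, we obtain a compact connected set $\Gamma\subset B(0,2L)$ that contains $0$ and $y_1^\infty$ and on which $G=0$.

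Since $X$ is convex, \eqref{eq:D} gives for each $x\in\Gamma$ a number $r(x)\in(0,1]$ with
$$X(x)-2X(y)+X(2y-x)\leq\tfrac12|y-x|\qquad\text{for }y\in B(x,2r(x)).$$
By connectedness there are points $a_0=0,a_1,\dots,a_M=y_1^\infty$ and $x_1,\dots,x_M$ in $\Gamma$ such that $a_{i-1}$ and $a_i$ are at distance less than $r(x_i)$ from $x_i$. Choose $a_i^j\in Z^j_{i/M}$ converging to $a_i$, with $a_0^j=0$ and $a_M^j=y_1^j$. Fix $\tau\in(0,1)$ with $e^{-1/(8M\tau)}<1/(8M)$.

We show how to move towards $x=x_i$ inside $Z_t^j$. Let $t\in[0,1]$ and $y\in Z_t^j\cap B(x,2r(x))$. Put $p=(t,y)$ and $q=(t+\tau,x)$. For $0<s<1$, the convexity of $X_j+G_j$ and of $X_j$ yields
$$G_j((1-s)p+sq)\leq s\big(G_j(q)+X_j(q)-2X_j(p)+X_j(2p-q)\big)\leq s\big(\tfrac12|y-x|+\eps_j\big),$$
where $\eps_j\to0$ does not depend on $t$, $y$, or $s$. For large $j$ we have $\eps_j\leq r(x)$. Hence there is $y'\in Z^j_{t+s\tau}$ with
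$$|y'-x|\leq(1-s/2)|y-x|+s\eps_j\leq2r(x),\qquad|y'-y|\leq4s.$$
Iterate this step, starting from $a_{i-1}^j$ at time $(i-1)/M$, and let $s\to0$. We obtain a $4/\tau$-Lipschitz path with $y(t)\in Z_t^j\cap B(x,2)$. After time $1/(4M)$, its distance from $x$ is at most $e^{-1/(8M\tau)}+2\eps_j$, which is less than $1/(4M)$ for large $j$.

The same construction runs backwards in time, starting from $a_i^j$ at time $i/M$. Between the two paths remains a gap of length $1/(2M)$, whose end values are at distance at most $1/(2M)$. Fill it linearly. Doing this for all $i$, we get a path as in the lemma with $K=4/\tau$. This is a contradiction for large $j$.
\end{proof}

\begin{lemma}\label{lemma:track}
Under the hypotheses of Lemma~\ref{lemma:gaps}, there is a $K$-Lipschitz path from $0$ to $y_1$ with $y(t)\in Z_t$ for all $t\in[0,1]$.
\end{lemma}
\begin{proof}
Take a path from Lemma~\ref{lemma:gaps}, and let $(s,s+h)$ be a gap. Since $h\leq1/2$ and $|y(s)|\leq2L+2$, the functions
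$$h^{-1}G(s+ht,y(s)+hy),\qquad h^{-1}X(s+ht,y(s)+hy)$$
form a $\kappa$-slow moving set. Lemma~\ref{lemma:gaps} applies to it, with endpoint $(y(s+h)-y(s))/h$. We can therefore change the path inside the gaps so that it remains $K$-Lipschitz and the total length of the gaps is at least halved. Repeating this produces a uniformly convergent sequence of paths. The limit satisfies $G(t,y(t))=0$ on a dense set, hence everywhere.
\end{proof}

\subsection{Following a chord}

\begin{proof}[Proof of Proposition~\ref{prop:straight}]
Write $v=b-a$ and $\Delta=\Delta(a,b)$, and define
$$G_0(t,y)=g(a+tv+y),\qquad X_0(t,y)=\chi(a+tv+y)-(1-t)\chi(a)-t\chi(b).$$
At $y=0$, the functions $X_0$ and $X_0\pm G_0$ are convex in $t$ and vanish at $t=0$ and $t=1$. They are therefore nonnegative at $t=-1$ and $t=2$. Moreover, $X_0(-1,0)+X_0(2,0)=\Delta$. It follows that $|X_0|\leq\Delta$ and $|X_0+G_0|\leq2\Delta$ on $[-1,2]\times\{0\}$, and that $G_0\leq-X_0\leq\Delta$ on $[0,1]\times\{0\}$. If $\Delta=0$, the segment lies in $A$, so we assume $\Delta>0$.

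For $|y|\leq(8L+9)\Delta$, the convex functions $X_0(\cdot,y)$ and $(X_0+G_0)(\cdot,y)$ are bounded by $C\Delta$ on $[-1,2]$. Hence $X_0(\cdot,y)$ and $G_0(\cdot,y)$ are $C\Delta$-Lipschitz on $[-1/2,3/2]$.

Let $M\geq2$ be an integer. Choose $y_i\in B(0,\Delta)$ with $G_0(i/M,y_i)=0$ for $0\leq i\leq M$, taking $y_0=y_M=0$. Since $4\Delta\leq r_0$, the functions
$$(2\Delta)^{-1}G_0\big((i+t)/M,\,y_i+2\Delta y\big),\qquad(2\Delta)^{-1}X_0\big((i+t)/M,\,y_i+2\Delta y\big)$$
form a moving set for $0\leq i<M$, and it is $C/M$-slow. Fix $M$ so that $C/M\leq\kappa$. By Lemma~\ref{lemma:track}, there is a $2KM\Delta$-Lipschitz path $y$ with $y(i/M)=y_i$ and $G_0(t,y(t))=0$. Put $c(t)=a+tv+y(t)$.
\end{proof}

Together with compactness and the Arzel\`a--Ascoli theorem, the proposition gives the following.

\begin{corollary}\label{cor:qc}
A WDC set has finitely many components. Any two points $a,b$ in the same component are joined by a shortest path, and $d_A(a,b)\leq C|a-b|$.
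\end{corollary}

\section{Decreasing sequences of convex functions}

This section contains the lemma that supplies the small constant discussed in the introduction. It is related in spirit to the length bounds for descent curves of convex functions in \cite{MP,DDDL}. By a cube we mean a closed cube with edges parallel to the axes.

\begin{lemma}\label{lemma:flat}
For all $n\geq0$ and $L,\eta>0$ there is a constant $K_\eta=K(n,L,\eta)$ with the following property. Let $P_0\geq P_1\geq\dots\geq P_N$ be $L$-Lipschitz convex functions on a cube $Q\subset\RR^n$ with $P_0-P_N\leq h$. Then there are $\eta$-Lipschitz functions $V_0,\dots,V_N$ on $Q$ such that
$$V_k-V_{k+1}\geq P_k-P_{k+1}\quad(0\leq k<N),\qquad V_0-V_N\leq K_\eta h.$$
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, take $V_k=P_k$. Let $n\geq1$. Extend $P_k$ to $\RR^n$ by $\min_{u'\in Q}(P_k(u')+L|u-u'|)$. This preserves all the hypotheses. Let $\mathcal C$ be a finite subset of $[-L,L]$ that contains $\pm L$ and has mesh at most $\eta/(2\sqrt n)$. For $1\leq i\leq n$ and $c\in\mathcal C$, define
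$$P_k^{i,c}(u)=\inf_{s\in\RR}\big(P_k(u+se_i)-cs\big),\qquad\Lambda_k=\max_{i,c}P_k^{i,c}.$$
These are finite, convex, $L$-Lipschitz minorants of $P_k$. They decrease in $k$, by at most $h$ in total. If $\pi_i$ is the projection onto the hyperplane $\{u_i=0\}$, then $P_k^{i,c}(u)=cu_i+P_k^{i,c}(\pi_iu)$.

We claim that $P_k-\Lambda_k$ is $\eta/2$-Lipschitz. Let $u$ be a point where both functions are differentiable, and let $p$ and $q$ be the $i$th partial derivatives of $P_k$ and $\Lambda_k$ at $u$. If $P_k(u)=\Lambda_k(u)$, then $p=q$. Otherwise, suppose that some $c\in\mathcal C$ lies strictly between $p$ and $q$, say $c=\mu p+(1-\mu)q$ with $0<\mu<1$. By convexity and $P_k\geq\Lambda_k$,
$$P_k(u+se_i)\geq\mu\,(P_k(u)+ps)+(1-\mu)(\Lambda_k(u)+qs)$$
for all $s$. Hence $P_k^{i,c}(u)\geq\mu P_k(u)+(1-\mu)\Lambda_k(u)>\Lambda_k(u)$, which is impossible. Thus $|p-q|\leq\eta/(2\sqrt n)$, and the claim follows.

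Apply the inductive hypothesis to each sequence $(P_k^{i,c})_k$ on the cube $\pi_iQ$, with $\eta'=\eta/(2n|\mathcal C|)$ in place of $\eta$. Denote the resulting functions by $V_k^{i,c}$, and put
$$V_k=P_k-\Lambda_k+\sum_{i,c}V_k^{i,c}\circ\pi_i.$$
Then $V_k$ is $\eta$-Lipschitz. Since $\Lambda_k-\Lambda_{k+1}\leq\sum_{i,c}(P_k^{i,c}-P_{k+1}^{i,c})$, we have $V_k-V_{k+1}\geq P_k-P_{k+1}$. Finally, $V_0-V_N\leq h+n|\mathcal C|K(n-1,L,\eta')h$.
\end{proof}

\section{Shortest paths}\label{sec:shortest}

In this section we prove Theorem~\ref{thm:paths}. Let $\gamma$ be a shortest path from $a$ to $b$, of length $\ell$. Until the last step of the proof, we assume that $|a-b|\leq r_1$, where $r_1>0$ is small in terms of $A$. After a translation and the addition of a constant to $\chi$, we may assume $a=0$ and $\chi(0)=0$.

For $\tau\geq0$ and $t=1/(1+\tau)$, define
$$w(\tau)=\frac{\gamma(t)}t,\qquad P(\tau,u)=\frac{\chi(tu)}t,\qquad\omega(u)=D_\chi(0,u).$$
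Then $w(0)=b$ and $|w|\leq\ell$. The function $P$ is convex and $L$-Lipschitz in $u$. It is nonincreasing in $\tau$, and its total decrease is $\omega(u)$. Inequality \eqref{eq:main1} is a bound for $\sup|w-b|$.

\subsection{The energy inequality}

Differentiating $|\gamma(t)|^2/t$ shows that
\begin{equation}\label{eq:energy}
\int_\tau^\infty|w'|^2=\int_0^t|\gamma'|^2-\frac{|\gamma(t)|^2}t=t\big(\ell^2-|w(\tau)|^2\big).
\end{equation}
Throughout this section, $\lambda=3/2$.

\begin{lemma}\label{lemma:energy}
Let $\tau>0$, $u=w(\tau)$, and $E_j=P(\lambda^{-2}\tau,u)-P(\lambda^{j+3}\tau,u)$. Then
$$\int_\tau^\infty|w'|^2\leq\frac C\tau\sum_{j\geq0}\lambda^{-j}E_j^2.$$
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$, put $\tau_j=\lambda^j\tau$, $t_j=1/(1+\tau_j)$, and $d_j=t_j-t_{j+1}=\frac12\tau_jt_jt_{j+1}$. The ratios $t_{j+1}/t_j$ and $d_{j+1}/d_j$ lie in $[\lambda^{-1},\lambda]$. As $\lambda^{-1}+\lambda^{-2}>1$, we get
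$$[t_{j+1}-d_j,\ t_j+d_j]\subset[t_{j+3},\ t_{j-2}].$$
For $j\geq0$ and $s$ in the latter interval, $\chi(su)$ differs from the linear function $sP(\tau_{j+3},u)$ by at most $Ct_jE_j$.

The points $0$ and $t_0u=\gamma(t_0)$ belong to $A$. By \eqref{eq:jensen}, there are points $z_j\in A$, $j\geq0$, with $z_0=\gamma(t_0)$ and
$$|z_j-t_ju|\leq t_j\big(P(\tau_0,u)-P(\tau_j,u)\big).$$
Thus $z_j$ and $z_{j+1}$ are within $t_jE_j$ of $t_ju$ and $t_{j+1}u$, and consequently $\Delta(z_{j+1},z_j)\leq Ct_jE_j$. Since $|z_j-z_{j+1}|\leq C\ell\leq Cr_1$, Proposition~\ref{prop:straight} applies if $r_1$ is small. It gives a path $c$ in $A$ from $z_{j+1}$ to $z_j$, parametrized on $[t_{j+1},t_j]$, with $|c'-u|\leq Ct_jE_j/d_j$. Hence
$$\int_{t_{j+1}}^{t_j}|c'-u|^2\leq\frac{Ct_j^2E_j^2}{d_j}\leq\frac{CE_j^2}{\tau_j}.$$
These paths combine to a path $c\colon[0,t_0]\to A$ of finite energy from $0$ to $\gamma(t_0)$. A shortest path of constant speed minimizes energy, so
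$$\int_0^{t_0}|\gamma'|^2-t_0|u|^2\leq\int_0^{t_0}|c'|^2-t_0|u|^2=\int_0^{t_0}|c'-u|^2.$$
The lemma now follows from \eqref{eq:energy}.
\end{proof}

By the Cauchy--Schwarz inequality and $E_j\leq\omega(u)$, we obtain
\begin{align}
|w(\sigma)-w(\tau)|&\leq C\,\omega(w(\tau))\sqrt{\sigma/\tau}&&\text{for }0<\tau\leq\sigma,\label{eq:apriori}\\
|w(\sigma)-w(\tau)|&\leq C\sum_{j\geq0}\lambda^{-j/2}E_j&&\text{for }0<\tau\leq\sigma\leq\lambda\tau.\label{eq:step}
\end{align}

\subsection{Motion of the direction}

For $\Theta>0$, let $Q_\Theta$ be the cube with center $b$ and side length $4\Theta$. If $\omega(b)\leq\Theta$, then $\omega\leq C\Theta$ on $Q_\Theta$. The next lemma says that $w$ cannot move far unless $P$ changes by a comparable amount somewhere in this cube.

\begin{lemma}\label{lemma:local}
There is $\kappa\in(0,1)$, depending only on the data fixed in Section~\ref{sec:straight}, with the following property. Suppose that $\omega(b)\leq\Theta$, that $0<\sigma_1<\sigma_2$, that $w([\sigma_1,\sigma_2])\subset Q_\Theta$, and that
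$$P(\kappa\sigma_1,\cdot)-P(\sigma_2/\kappa,\cdot)\leq\kappa\Theta\qquad\text{on }Q_\Theta.$$
Then $|w(\sigma_2)-w(\sigma_1)|<\Theta$.
\end{lemma}

\begin{proof}
Put $\tau_k=\lambda^k\sigma_1$ and $P_k=P(\tau_k,\cdot)$. Let $N$ be the least integer with $\tau_N\geq\sigma_2$. Define $u_k=w(\sigma_1)$ for $k\leq0$, $u_k=w(\tau_k)$ for $0<k<N$, and $u_k=w(\sigma_2)$ for $k\geq N$. Let $S=\sum_k|u_{k+1}-u_k|$. By \eqref{eq:step},
\begin{equation}\label{eq:S}
S\leq C\sum_{k=0}^{N-1}\sum_{j\geq0}\lambda^{-j/2}\,(P_{k-2}-P_{k+j+3})(u_k).
\end{equation}

Let $\eta>0$ and an integer $M\geq2$ be given, and assume $\kappa\leq\lambda^{-M-1}$. Then $P_{-2}-P_{N+M}\leq\kappa\Theta$ on $Q_\Theta$. Let $V_{-2},\dots,V_{N+M}$ be the functions provided by Lemma~\ref{lemma:flat}, and put $V_k=V_{N+M}$ for $k>N+M$. For $i\geq-2$, the numbers
$$\alpha_i=V_i(u_i)-V_{i+1}(u_{i+1})+\eta|u_{i+1}-u_i|$$
are nonnegative, and $\sum_i\alpha_i\leq K_\eta\kappa\Theta+2\eta S$. Since the $V_i$ are $\eta$-Lipschitz, we have, for $l>k\geq0$,
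$$(P_{k-2}-P_l)(u_k)\leq(V_{k-2}-V_l)(u_k)+C\Theta\,\mathbf 1_{l>N+M}\leq\sum_{i=k-2}^{l-1}\alpha_i+C\Theta\,\mathbf 1_{l>N+M}.$$
Insert this into \eqref{eq:S}. For fixed $j$, each $\alpha_i$ occurs for at most $j+5$ values of $k$. Therefore
$$S\leq C_1\big(K_\eta\kappa\Theta+2\eta S+\lambda^{-M/2}\Theta\big),$$
where $C_1$ is independent of $\eta$, $M$, and $\kappa$. Choose $\eta=1/(4C_1)$, then $M$ large, and then $\kappa$ small. We obtain $S<\Theta$.
\end{proof}

\subsection{Construction of the convex function}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Shortest paths exist by Corollary~\ref{cor:qc}. Let $\kappa$ be as in Lemma~\ref{lemma:local}. Write $\chi=\max(\chi_1,\dots,\chi_N)$ as in Lemma~\ref{lemma:pieces}, with $\eps=\kappa/(16\sqrt n)$, and put
$$\psi_0=\chi+\chi_1+\dots+\chi_N.$$
This choice does not depend on $\gamma$; the normalization above only translates these functions and shifts them by a common constant. Constants may now depend on $\kappa$ and $N$. Let $\delta>D_{\psi_0}(0,b)$. We claim that
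\begin{equation}\label{eq:claim}
\sup_\tau|w(\tau)-b|\leq C\delta.
\end{equation}

For $m\geq0$, put $\Theta_m=2^{m+2}\delta/\kappa$. Let $\sigma_m>0$ be the first time at which $|w-b|=\Theta_m$, if there is one, and put $\rho_m=\Theta_m/\sigma_m$. We have to bound the number of $m$ for which $\sigma_{m+1}$ exists.

If $l\geq1$ and $\sigma_{m+l}$ exists, then \eqref{eq:apriori} gives $2^{l-1}\Theta_m\leq C\Theta_m\sqrt{\sigma_{m+l}/\sigma_m}$. Hence
\begin{equation}\label{eq:rho}
\rho_{m+l}\leq C\,2^{-l}\rho_m.
\end{equation}

Next, put $c_i=-\chi_i(0)\geq0$ and, again with $t=1/(1+\tau)$,
$$P^i(\tau,u)=\frac{\chi_i(tu)}t=-c_i(1+\tau)+\frac{\chi_i(tu)-\chi_i(0)}t.$$
Then $P=\max_iP^i$. The last fraction is nonincreasing in $\tau$. For $u\in Q_{\Theta_m}$, its total decrease is
$$D_{\chi_i}(0,u)\leq\delta+2\eps|u-b|\leq\kappa\Theta_m/2.$$

Suppose that $\sigma_{m+1}$ exists. On $[\sigma_m,\sigma_{m+1}]$, the curve $w$ stays in $Q_{\Theta_m}$, and its endpoints are at distance at least $\Theta_m$. By Lemma~\ref{lemma:local}, there is $u\in Q_{\Theta_m}$ with
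$$P(\kappa\sigma_m,u)-P(\sigma_{m+1}/\kappa,u)>\kappa\Theta_m.$$
Choose $i=i(m)$ with $P^i(\kappa\sigma_m,u)=P(\kappa\sigma_m,u)$. Since $P^i\leq P$, we obtain both
$$\kappa\Theta_m<P^i(\kappa\sigma_m,u)-P^i(\sigma_{m+1}/\kappa,u)\leq c_i\sigma_{m+1}/\kappa+\kappa\Theta_m/2$$
and
$$c_i\kappa\sigma_m\leq P^i(0,u)-P^i(\kappa\sigma_m,u)\leq\omega(u)\leq C\Theta_m.$$
Thus $C^{-1}\rho_{m+1}\leq c_{i(m)}\leq C\rho_m$. If $i(m)=i(m')$ and $m'>m+1$, it follows that $\rho_{m+1}\leq C\rho_{m'}$. By \eqref{eq:rho}, this forces $m'-m\leq C$. Each of the $N$ indices is therefore used a bounded number of times, which proves \eqref{eq:claim}.

From \eqref{eq:energy} and Lemma~\ref{lemma:energy} at $\tau=1$, we also get
$$\ell\leq|w(1)|+C\omega(w(1))\leq|b|+C\delta.$$
Letting $\delta$ decrease to $D_{\psi_0}(0,b)$ proves \eqref{eq:main1} and \eqref{eq:main2} for $|a-b|\leq r_1$, with $\psi=C\psi_0$. For $|a-b|>r_1$, the left-hand side of \eqref{eq:main1} is at most $2t\ell$, and $\ell$ is bounded by Corollary~\ref{cor:qc}. It therefore suffices to add to $\psi$ a large multiple of a Lipschitz convex function that equals $|x|^2$ on a large ball.
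\end{proof}

\section{Regularity of isometries}

In this section we deduce Theorem~\ref{thm:dc} from the following more general statement.

\begin{theorem}\label{thm:geodesic}
Let $A\subset\RR^n$ and $A'\subset\RR^m$ be WDC sets. Let $W\subset A$ be compact, with interior $W^\circ$ relative to $A$. Let $f$ be a map from a subset of $A$ to $A'$ that is defined and Lipschitz on $W$. Suppose that any two points of $W$ are joined by a shortest path $\gamma$ in $A$ such that $f\circ\gamma$ is defined and is a shortest path in $A'$. Then $f|_{W^\circ}$ is locally the restriction of a DC map.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Let $f\colon U\to U'$ be an isometry, and let $W$ be a small compact neighborhood of a point of $U$. By Corollary~\ref{cor:qc}, shortest paths between points of $W$ stay in $U$, and shortest paths between their images stay in $U'$. Hence $f$ preserves inner distances on $W$, is Lipschitz on $W$, and maps these shortest paths to shortest paths. Now apply Theorem~\ref{thm:geodesic}.
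\end{proof}

\subsection{Continuous selections}

The mixing lemma of Vesel\'y and Zaj\'i\v cek \cite{VZ} states that a continuous selection of finitely many DC functions on a convex open set is DC. We need a version for WDC sets.

\begin{lemma}\label{lemma:mixing}
Let $u$ be a continuous function on a relatively open subset $U$ of a WDC set $A$. Suppose that there are DC functions $F_1,\dots,F_N$ with $u(x)\in\{F_1(x),\dots,F_N(x)\}$ for all $x\in U$. Then $u$ is locally the restriction of a DC function.
\end{lemma}

\begin{proof}
Let $g$ and $\Pi$ be as in Lemma~\ref{lemma:aura}. Let $Z$ be a function that controls $g$, all $F_i$, and all $|F_i-F_j|$. Let $U_0$ be a small relatively open neighborhood of a point of $U$. For $a,b\in U_0$, write $D=D_Z(a,b)$, $c(t)=a+t(b-a)$, and $\gamma=\Pi\circ c$. Then $\gamma$ is a path in $U$ from $a$ to $b$, and $|\gamma(t)-c(t)|\leq tD$ by \eqref{eq:jensen}.

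Suppose that $h=|F_i-F_j|$ vanishes at $\gamma(t)$ for some $t\in(0,1]$. Then $h(c(t))\leq CtD$, where $C$ is independent of $a$ and $b$. Since $h(a)\geq0$, \eqref{eq:D} gives
$$t\big(h(a)+h'(a;b-a)\big)\leq h(a)+th'(a;b-a)\leq h(c(t))+tD\leq CtD.$$
Hence $h(b)\leq h(a)+h'(a;b-a)+D\leq CD$.

Now assume that $a$ lies in the relative interior of some set $\{u=F_i\}$. Such points are dense in $U_0$. The closed subsets $\{t\colon u(\gamma(t))=F_j(\gamma(t))\}$ of $(0,1]$ cover this interval, and the $i$th one is nonempty. By connectedness, a chain of at most $N$ of them, in which consecutive members intersect, links the $i$th set to one that contains $t=1$. The previous paragraph yields $|u(b)-F_i(b)|\leq C'D$. For any subgradient $p$ of $Z$ at $a$, it follows that
$$u(b)+(C'+1)Z(b)\geq F_i(b)+Z(b)+C'\big(Z(a)+\langle p,b-a\rangle\big)\qquad\text{for all }b\in U_0,$$
with equality at $b=a$. The right-hand sides are uniformly Lipschitz convex functions of $b\in\RR^n$. Their supremum over $a$ agrees with $u+(C'+1)Z$ on a dense subset of $U_0$, hence on $U_0$.
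\end{proof}

\subsection{Maps that preserve shortest paths}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
Let $\psi$ and $\wideparen\psi$ be the functions that Theorem~\ref{thm:paths} associates with $A$ and $A'$. Put $X(x,y)=\psi(x)+\wideparen\psi(y)$ and $z(x)=(x,f(x))$. For $a,b\in W$, write $v=z(b)-z(a)$ and $D=D_X(z(a),z(b))$. By \eqref{eq:main1}, the path $\gamma$ from the hypothesis satisfies
\begin{equation}\label{eq:graph}
|z(\gamma(t))-z(a)-tv|\leq tD.
\end{equation}

Let $\Lambda\geq1$ be a Lipschitz constant of $z$ on $W$. Write $X=\max_iX_i$ as in Lemma~\ref{lemma:pieces}, with $\eps=1/(8\Lambda)$ and vectors $p_i$. Let $O_i$ be the relative interior of $\{x\in W^\circ\colon X_i(z(x))=X(z(x))\}$. The closures of the finitely many sets $O_i$ cover $W^\circ$.

Fix $i$ and a vector $e\in B(0,\eps)\subset\RR^{n+m}$. The function $H=X_i-\langle p_i-e,\cdot\rangle$ is convex and $2\eps$-Lipschitz, so $h=H\circ z$ is $1/4$-Lipschitz on $W$. We claim that $h$ agrees on $O_i$ with a Lipschitz convex function on $\RR^n$.

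Let $a_0\in O_i$ and $s>0$, and let $a$ minimize $h(x)+|x-a_0|^2/(2s)$ over $W$. Then $\xi=(a_0-a)/s$ satisfies $|\xi|\leq1/2$. In particular, $a\in O_i$ if $s$ is small. Let $b\in O_i$. For small $t$ we have $\gamma(t)\in W$, and so
$$h(\gamma(t))-h(a)\geq\langle\xi,\gamma(t)-a\rangle-O(t^2).$$
Using \eqref{eq:graph}, dividing by $t$, and letting $t\to0$, we obtain
$$H'(z(a);v)\geq\langle\xi,b-a\rangle-(2\eps+|\xi|)D\geq\langle\xi,b-a\rangle-D.$$
Since $X_i\leq X$, with equality at $z(a)$ and $z(b)$, we have $D\leq D_{X_i}(z(a),z(b))=D_H(z(a),z(b))$. Therefore
$$h(b)-h(a)=H'(z(a);v)+D_H(z(a),z(b))\geq\langle\xi,b-a\rangle.$$
Let $s\to0$ along a sequence for which $\xi$ converges. We see that $h|_{O_i}$ has at $a_0$ a supporting affine function with slope in $B(0,1/2)$. The supremum of these functions proves the claim.

Apply the claim to $e=0$ and to $e=\eps e_{n+k}$ and subtract. This shows that the $k$th component of $f$ agrees with a DC function on $O_i$, and by continuity on the closure of $O_i$ in $W^\circ$. Lemma~\ref{lemma:mixing} completes the proof.
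\end{proof}

\section{Variation of the scalar product}

In this section we prove Theorem~\ref{thm:weyl}.

\subsection{A first variation}

The following proposition is a statement of Schl\"afli type; compare \cite{CMS} for piecewise flat spaces and \cite{Bernig} for subanalytic sets. We use Gaussian weights, as in the Mathai--Quillen form \cite{MQ}.

\begin{proposition}\label{prop:variation}
Let $Y\subset\RR^N$, $N\geq2$, be a WDC set and let $O\subset\RR^N$ be open. Let $J$ be a symmetric matrix such that, for every $x\in Y\cap O$,
\begin{equation}\label{eq:null}
\langle J(x'-x),x'-x\rangle=o(|x'-x|^2)\qquad\text{as }x'\to x\text{ in }Y.
\end{equation}
Let $T_s$ be a smooth path of matrices with positive determinant and $\frac d{ds}T_s^\top T_s=J$. Then $\Cm_k(T_sY,T_sE)$ is independent of $s$ for every $k$ and every Borel set $E\subset O$.
\end{proposition}

\begin{proof}
For $t\in\RR$ and a positive definite matrix $H$, put
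$$\varrho_H=\frac{\exp(-\frac12\langle H^{-1}\xi,\xi\rangle)}{(2\pi)^{N/2}\sqrt{\det H}},\qquad\beta_H=\bigwedge_{a=1}^N(d\xi+tH\,dx)_a.$$
The map $(x,\xi)\mapsto(T_sx,T_s^{-\top}\xi)$ pulls back $\varrho_I\beta_I$ to $\varrho_H\beta_H$, where $H=T_s^\top T_s$. By \eqref{eq:steiner}, for $\varphi\in C_c^\infty(O)$,
$$\int_{\vec N(Y)}\varphi\,\varrho_H\beta_H=\sum_k(2\pi)^{-k/2}t^k\int\varphi\circ T_s^{-1}\,d\Cm_k(T_sY,\cdot).$$
It suffices to show that the $s$-derivative of the left-hand side vanishes. The hypothesis is invariant under linear changes of coordinates, so we may assume that $T_s=I$ for the parameter in question.

Write $\varrho=\varrho_I$ and $z=\xi+tx$, so that $\beta=\beta_I=dz_1\wedge\dots\wedge dz_N$. Let $\iota_a$ denote contraction with $\partial/\partial\xi_a$, and put $\beta_a=\iota_a\beta$ and $\beta_{ab}=\iota_b\iota_a\beta$. The derivatives with respect to $s$ are
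$$\dot\varrho=\tfrac12\big(\langle J\xi,\xi\rangle-\tr J\big)\varrho,\qquad\dot\beta=t\sum_a(J\,dx)_a\wedge\beta_a.$$
Define the $(N-1)$-forms
$$\eta=\varphi\varrho\sum_a(J\xi)_a\,\beta_a,\qquad\theta=\varrho\sum_{a,b}\partial_a\varphi\;(J\,dx)_b\wedge\beta_{ab}.$$
We claim that, on almost every tangent plane of $\vec N(Y)$ over $O$,
\begin{equation}\label{eq:exact}
2\varphi\,(\dot\varrho\beta+\varrho\dot\beta)=d(\theta-\eta).
\end{equation}
This implies the proposition, because $\vec N(Y)$ is a cycle whose mass grows polynomially in $\xi$, while the forms decay rapidly.

Let $\Sigma$ be a tangent plane at $(x,\xi)$ on which $\alpha$ and $d\alpha$ vanish. Its projection to the first factor consists of tangent vectors of $Y$ at $x$. By \eqref{eq:null}, the bilinear form $J$ vanishes on this projection.

The restriction of $\beta$ to $\Sigma$ is a polynomial in $t$. It is nonzero at $t=\sqrt{-1}$, since a Lagrangian plane is totally real. Both sides of \eqref{eq:exact} are polynomials in $t$, so we may assume that $dz_1,\dots,dz_N$ are coordinates on $\Sigma$. Write $dx=S\,dz$ on $\Sigma$. As $d\alpha$ and $\alpha$ vanish, $S$ is symmetric and $S\xi=0$. As $J$ vanishes on the range of $S$, diagonalizing $S$ shows that
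$$SJS=0,\qquad\tr(JS)=0.$$
On $\Sigma$ we have $d\xi=(I-tS)\,dz$, and hence $d\varrho=-\varrho\langle\xi,dz\rangle$. For one-forms $\mu=\sum\mu_adz_a$ and $\nu=\sum\nu_adz_a$, we have
$$\mu\wedge\beta_a=\mu_a\beta,\qquad\mu\wedge\nu\wedge\beta_{ab}=(\mu_a\nu_b-\mu_b\nu_a)\beta.$$
It follows that $\dot\beta=t\tr(JS)\beta=0$ and
$$d\eta=\varrho\,\big(\langle J\xi,S\nabla\varphi\rangle-\varphi\langle J\xi,\xi\rangle+\varphi\tr J\big)\beta.$$
Finally, $d(\varrho\,\partial_a\varphi)=\sum_cM_{ac}\,dz_c$ with $M=\varrho\,(\nabla^2\varphi\,S-\nabla\varphi\,\xi^\top)$. Therefore
$$d\theta=\big(\tr M\,\tr(JS)-\tr(MJS)\big)\beta=\varrho\,\langle J\xi,S\nabla\varphi\rangle\,\beta.$$
Subtracting gives \eqref{eq:exact}.
\end{proof}

\subsection{Passage to the two factors}

\begin{lemma}\label{lemma:graph}
Let $A\subset\RR^n$ be a WDC set and let $F\colon\RR^n\to\RR^m$ be a DC map. Then
$$A_\tau=\{(x,\tau F(x))\colon x\in A\}$$
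is WDC for $0\leq\tau\leq1$, and $\Cm_k(A_\tau,\cdot)$ converges weakly to $\Cm_k(A\times\{0\},\cdot)$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Choose an aura $g$ for $A$ with $\eps=1+\sum_j\Lip F_j$ in Definition~\ref{def:wdc}, and put
$$g_\tau(x,y)=g(x)+\sum_j|y_j-\tau F_j(x)|.$$
Let $(x,y)\in(\Omega\times\RR^m)\setminus A_\tau$ and $(\xi,\xi')\in\partial g_\tau(x,y)$. If $x\notin A$, then $|\xi|\geq1$ by the sum rule for Clarke differentials. If $x\in A$, then $y_j\neq\tau F_j(x)$ for some $j$, and $|\xi_j'|=1$. Thus $g_\tau$ is an aura for $A_\tau$, with neighborhood and constant independent of $\tau$.

If $F_j=\phi_j-\psi_j$ with $\phi_j,\psi_j$ convex, then
$$|y_j-\tau F_j|=2\max(y_j+\tau\psi_j,\tau\phi_j)-(y_j+\tau\psi_j+\tau\phi_j).$$
So $g_\tau$ is a difference of uniformly Lipschitz convex functions that depend continuously on $\tau$. By Section~\ref{sec:nc}, $\DD(g_\tau)$ converges weakly to $\DD(g_0)$, with locally bounded mass. Now use Theorem~\ref{thm:cycles}(b) and \eqref{eq:steiner}, with $\vartheta\geq0$ supported in $[0,1)$ and $\vartheta(0)=1$.
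\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The statement is local. By Theorem~\ref{thm:dc}, applied to $f$ and $f^{-1}$, we may therefore assume that $f$ and $f^{-1}$ are restrictions of DC maps $F\colon\RR^n\to\RR^m$ and $F'\colon\RR^m\to\RR^n$. Write $U=A\cap O$ and $U'=A'\cap O'$ with $O,O'$ open. By Lemma~\ref{lemma:graph}, the sets
$$Y=\{(x,F(x))\colon x\in A\},\qquad Y'=\{(F'(y),y)\colon y\in A'\}$$
are WDC. Both meet $O\times O'$ in the graph of $f$.

Fix $a\in U$. By \eqref{eq:main2} and \eqref{eq:D}, we have $d_A(a,b)=(1+o(1))|a-b|$ as $b\to a$, and the same holds in $A'$. Since $f$ locally preserves inner distances,
$$|f(b)-f(a)|^2-|b-a|^2=o(|b-a|^2).$$
Hence $Y$ satisfies \eqref{eq:null} on $O\times O'$ for $J=\operatorname{diag}(-I_n,I_m)$. Put $T_s(x,y)=(\sqrt{1-s}\,x,\sqrt s\,y)$ for $0<s<1$. By Proposition~\ref{prop:variation} and locality,
$$\mu(E)=\Cm_k(T_sY,T_sE)=\Cm_k(T_sY',T_sE),\qquad E\subset O\times O',$$
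defines a signed measure on the graph of $f$ that does not depend on $s$.

For $s\leq1/2$, we have $T_sY=\sqrt{1-s}\,A_\tau$ with $\tau=\sqrt{s/(1-s)}$. Thus, for $\varphi\in C_c(O)$,
$$\int\varphi(x)\,d\mu=(1-s)^{k/2}\int\varphi(x)\,d\Cm_k(A_\tau,\cdot).$$
Let $s\to0$. By Lemma~\ref{lemma:graph}, the first projection takes $\mu$ to the restriction of $\Cm_k(A,\cdot)$ to $U$. Using $Y'$ and letting $s\to1$, we find in the same way that the second projection takes $\mu$ to the restriction of $\Cm_k(A',\cdot)$ to $U'$. On the graph of $f$, the second projection is the first one followed by $f$. This finishes the proof.
\end{proof}

\section{Applications}

\subsection{Total curvature of shortest paths}

\begin{proof}[Proof of Corollary~\ref{cor:tc}]
Let $\gamma\colon[0,\ell]\to A$ be a shortest path parametrized by arc length. Apply Theorem~\ref{thm:geodesic} to the map $\gamma$, with $W=W^\circ=[0,\ell]$. The interval is convex. In Theorem~\ref{thm:paths} we may therefore take the zero function for it. In Lemma~\ref{lemma:mixing} we may take $U_0=[0,\ell]$ and use the segment $c$ itself, so that no aura is needed. Since $\gamma$ is $1$-Lipschitz, all constants in the two proofs then depend only on $A$.

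We conclude that each component of $\gamma$ is a difference of two convex functions whose Lipschitz constants are bounded in terms of $A$. This bounds the variation of the unit tangent $\gamma'$, and hence the total curvature.
\end{proof}

\subsection{Intrinsic curvature measures of convex bodies}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
Linear combinations of the $\Cm_k$ are intrinsic by Theorem~\ref{thm:weyl}. Conversely, rotations restrict to isometries of convex bodies, so an intrinsic element of $\Curv(\RR^n)$ is $SO(n)$ invariant. By \cite[Theorem 1.9]{SW}, every $SO(n)$ invariant element of $\Curv(\RR^n)$ is a linear combination of $\Cm_0,\dots,\Cm_n$.
\end{proof}

\end{document}
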